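# Non-planar data of $\mathcal N=4$ SYM for heavier half-BPS operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleury and Pereira fixed the four-loop non-planar correction to the correlator of four $20'$ operators. We determine the four-loop correlator of two $20'$ operators and two weight-three half-BPS operators exactly in the number of colours. It has no non-planar correction through three loops, and at four loops its non-planar integrand coincides with theirs. The same colour identity gives the four-loop non-planar dilatation operator of all colour-symmetric twist-three operators in the $sl(2)$ sector, from which we obtain anomalous dimensions at arbitrary spin. We also extract non-planar structure constants. At three loops we find the integrand for two $20'$ operators and two arbitrary half-BPS operators, for every simple gauge group.

## 1 Introduction

Non-planar corrections to the four-point function of $20'$ operators begin at four loops [1]. Fleury and Pereira [2] fixed the integrand at this order using twistor Feynman rules, and extracted the OPE data of twist-two operators up to spin eight. The anomalous dimension has since been reconstructed for general spin [3], and the integrand has been obtained at five loops [4].

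These results concern one correlator and the twist-two operators. For heavier half-BPS operators the planar correlators are known through five loops [5–7], but the results at finite $N$ that we are aware of stop at two loops [8,9]. For giant gravitons there are three-loop results at leading order in large $N$ [10,11].

In this work we extend the four-loop results of [2] to the correlator $\langle 3322\rangle$ and to twist three. We also determine, at three loops and finite rank, every correlator with two $20'$ operators and two half-BPS operators of equal weight.

No new loop integral is needed. We show that the colour factors of all Feynman diagrams span a small space, so that a few correlators determine the rest. The tools are the Jacobi identity, colour conservation and the doubling of a line, which are familiar from knot theory and from the study of amplitudes [12]. Our four-loop results use only this algebra and the quoted data. The three-loop formula also uses light-cone factorisation, in the way that is standard in the integrand bootstrap [5,13].

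The rest of the introduction sets up the notation and states the integrands. Section 2 derives them, section 3 extracts the OPE data, and section 4 concludes. The appendices contain the twist-three wave functions and checks against localisation.

### 1.1 Four-point functions with two $20'$ operators

A half-BPS operator of weight $p$ is specified by a real, symmetric, invariant tensor $H$ of unit norm,
$$
\mathcal O_H=\frac{1}{\sqrt{p!}}\,H_{a_1\dots a_p}\,(y\cdot\Phi^{a_1})\cdots(y\cdot\Phi^{a_p}).
$$
This includes multi-trace operators, determinants and Pfaffians. We write $(ij)=x_{ij}^2$, take the propagator to be $\delta^{ab}d_{ij}$ with $d_{ij}=y_{ij}^2/(ij)$, and normalise the $20'$ operator as $\mathcal O=\frac12(y\cdot\Phi^a)^2$. The coupling is $g^2=g_{\rm YM}^2C_A/16\pi^2$, with $C_A=N$ for $SU(N)$.

Superconformal symmetry and the Lagrangian insertion method put the $\ell$-loop term of the connected correlator $\langle\mathcal O_H(1)\mathcal O_H(2)\mathcal O(3)\mathcal O(4)\rangle$ in the form [1,5,10]
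$$
\frac{2(-g^2)^\ell}{\ell!}\,d_{12}^{\,p-2}\,R\prod_{i<j\le4}(ij)\int\prod_{k=5}^{4+\ell}\frac{d^4x_k}{\pi^2}\;\frac{P_H^{(\ell)}}{\prod_{i<j\le4+\ell}(ij)} .\tag{1}
$$
Here $R=d_{12}^2d_{34}^2(12)(34)+\dots$ is the universal factor of [1,2], and we drop parity-odd terms that integrate to zero. The polynomial $P_H^{(\ell)}$ has degree $\ell-1$ in each point. It is symmetric in $x_1,x_2$ and in $x_3,\dots,x_{4+\ell}$. At one loop $P^{(1)}_H=p$.

For $SU(N)$ the operators of weight two and three are unique, with $H\propto\delta_{ab}$ and $H\propto d_{abc}$. The result of [2] is $P^{(4)}_\delta=2\,(P^{(0,4)}+P^{(1,4)}/N^2)$, where
$$
P^{(0,4)}=P^{(4)}_1+P^{(4)}_2-P^{(4)}_3,\qquad P^{(1,4)}=2\sum_{j=1}^{32}\tilde q_jP_j^{(4)},
$$
$$
\tilde q=\{6,6,-6,8,0,6,0,-1,-2,0^2,2,-1,0^4,2,2,-2,-4,0,-2,0^3,-48,-4,0,4,0^2\}.
$$
The $P_j^{(4)}$ are defined in equations (5.9) and (C.1) of the second paper in [1], and $0^n$ stands for $n$ zeros.

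We also need the planar correlators of single-trace operators [5,6]. In the form given in [7], the planar $P_H^{(\ell)}/p$ is the coefficient of $t^{p-2}$ in
$$
\frac{1}{1-t}\,P^{(0,\ell)}\Big|_{(12)\to(1-t)(12)} ,\tag{2}
$$
where $P^{(0,\ell)}$ is the planar polynomial of four $20'$ operators.

Our first result is that $P_d^{(\ell)}$ equals its planar value for $\ell\le3$, and that for every $N\ge3$
$$
\boxed{\;P_d^{(4)}=3\left[\Big(1-(12)\frac{\partial}{\partial(12)}\Big)P^{(0,4)}+\frac{1}{N^2}P^{(1,4)}\right].\;}\tag{3}
$$

To state the second result, let $T_i^a$ be the adjoint generator acting on the $i$-th slot of $H$, and set $\psi_{ij}=-2T_i^aT_j^a/C_A$. Invariance of $H$ gives $\sum_{j\ne i}\psi_{ij}=2$, so $\sum_{i<j}\psi_{ij}=p$. We define three further numbers as expectation values in $H$,
$$
c_2=\sum_{i<j}\langle\psi_{ij}^2\rangle,\qquad c_3=\sum_{i<j}\langle\psi_{ij}^3\rangle,\qquad c_4=\sum_{i<j<k}\langle\psi_{ij}\psi_{jk}\psi_{ki}\rangle .
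$$
In the following list, each monomial stands for the sum of its distinct images under permutations of $\{1,2\}$ and of $\{3,\dots,7\}$:
$$
\begin{aligned}
\Pi_0&=(13)(23)(24)(45)(15)(67)^2+(13)^2(24)(45)(56)(67)(27),\\
\Pi_1&=(12)^2(34)(45)(56)(67)(37), &\Pi_2&=(12)(13)(34)(45)(25)(67)^2,\\
\Pi_3&=(12)(13)(34)(45)(56)(67)(27), &\Pi_4&=(12)(13)(23)(45)(56)(67)(47),\\
\Pi_5&=(12)(13)(23)(45)^2(67)^2, &\Pi_6&=(12)^2(34)(45)(35)(67)^2,\\
\Pi_7&=(12)(13)(34)(24)(56)(67)(57).
\end{aligned}
$$
For every simple gauge group and every $H$ we find
$$
\boxed{\;P_H^{(3)}=p\,\Pi_0+(c_2-p)(\Pi_1+\Pi_2)-3c_4\,\Pi_1+(c_3-3c_2+2p)\,U,\;}\tag{4}
$$
$$
U=\Pi_1+\tfrac12\,(\Pi_2-\Pi_3+2\Pi_4-\Pi_5).\tag{5}
$$
Correlators of two different operators of weight $p$ follow by bilinearity in $H$.

## 2 Colour factors

### 2.1 Colour graphs in the half-BPS sector

By (1), one polarisation determines the correlator, and we keep only $y_{12}^2$ and $y_{34}^2$ non-zero. Then $\mathcal O_H(1)$ is made of a complex scalar $Z$, $\mathcal O_H(2)$ is made of $\bar Z$, and the $20'$ operators are made of a different complex scalar and its conjugate.

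Remove from a Feynman diagram the two tensors $H$ and the free propagators between them. Its colour factor is then a trivalent graph $X$ built from structure constants, with a quartic vertex counting as two. At $\ell$ loops, with or without Lagrangian insertions, $X$ has $2\ell$ vertices. We call $\ell$ its degree.

Legs attached to $x_1$ are called in-legs and legs attached to $x_2$ are called out-legs. Charge conservation gives each connected component equally many of both. Each component has positive degree, because a $Z$ propagator cannot end on the $20'$ operators.

If $X$ has $k$ legs of each kind, the diagram equals $d_{12}^{\,p-k}$, times a kinematic factor independent of $H$ and of the group, times
$$
[X]_H=\frac{p!}{(p-k)!}\,\langle X\rangle_H,\qquad \langle X\rangle_H=\langle H|X\otimes 1^{\otimes(p-k)}|H\rangle .
$$
A connected $X$ has $b=\ell+1-k$ loops. We simplify it with three moves.

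**(a) Reduction to wheels.** If $b\ge1$, cut $b$ edges to obtain a tree. By the Jacobi identity, the tree is a sum of terms in which all other ends attach directly to the path joining the two ends of the first cut edge. After regluing, $X$ is a combination of wheels, that is adjoint loops, with $2k$ legs and $b-1$ chords.

**(b) Two legs at one vertex.** If the two legs are of the same kind, the graph vanishes by the symmetry of $H$. Otherwise they form a generator $T_j^a$ acting on one slot. Let $I$ be the set of slots used by the other in-legs. Then
$$
\sum_{j\notin I}T_j^a|H\rangle=-\sum_{i\in I}T_i^a|H\rangle ,
$$
which turns $[X]_H$ into a sum over connected graphs of the same degree with $k$ lowered by one. In particular, neighbouring legs on a line commute up to graphs with smaller $k$.

**(c) Two legs separated by one vertex.** After symmetrising in $a$ and $b$,
$$
2\,T^aT^cT^b=T^aT^bT^c+T^cT^aT^b-[T^a,[T^b,T^c]] .
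$$
Two legs of the same kind on either side of a vertex can therefore be made neighbours on one of its three edges.

We now show that for connected $X$ with $\ell\le3$, the number $[X]_H/C_A^\ell$ is a combination of $p,c_2,c_3,c_4$ with universal coefficients. Only $p$ and $c_2$ occur for $\ell=2$, and only $p$ for $\ell=1$. The proof is by induction on $k$.

- For $k=1$, the graph is proportional to the identity. By (a), its trace is a sum of adjoint loops with at most three chords, each a rational multiple of $C_A^\ell$ times the dimension of the group. This gives the structure $p$.
- A tree has two legs at one vertex, so (b) lowers $k$.
- For $b=1$, the order of the legs on the wheel is irrelevant up to smaller $k$. We may choose $\psi_{12}^2$ for $k=2$ and $\psi_{12}\psi_{23}\psi_{31}$ for $k=3$.
- The remaining case, $\ell=3$ and $k=2$, is a theta graph with four legs. By (b) and (c) we can put both in-legs on one edge, and then both out-legs on one edge. If the two edges coincide, the others form a bubble and we obtain $C_A$ times a wheel. If they differ, the graph is the ladder $\psi_{12}^3$.

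Graphs with several components add nothing new. The $20'$ operators lie in one component $X$, and the others are components of the two-point function of $\mathcal O_H$. Let $\mathcal Y$ be the sum of all such two-point diagrams, including the free one, viewed as an operator on $H$. It is the identity, because the two-point function is not renormalised and its Lagrangian insertions vanish.

Multiplying $X$ by $\mathcal Y$ produces the diagrams we want, in which the other components use different slots. It also produces diagrams in which some of them overlap with $X$. The latter have the same form as the former, with $X$ replaced by a connected graph of higher degree. Iterating this relation expresses the correlator through connected graphs only.

Hence $P_H^{(3)}$ is linear in $p,c_2,c_3,c_4$, with coefficients independent of $H$ and of the group.

### 2.2 Three-loop four-point functions

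We fix the coefficients using the following operators.

| $H$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|
| $\delta_{ab}$, $p=2$ | $4$ | $8$ | $0$ |
| $d_{abc}$, $p=3$ | $3$ | $3$ | $1$ |
| ${\rm Tr}\,Z^p$, $p\ge4$, $N\to\infty$ | $p$ | $p$ | $0$ |
| Pfaffian of $SO(2p)$, $p\ge4$ | $p\psi$ | $p\psi^2$ | $p\psi(2-\psi)/3$ |

In the first, second and fourth rows, any two slots have a definite quadratic Casimir. All the $\psi_{ij}$ then act as the number $\psi=2/(p-1)$. In the third row, $\psi_{ij}$ tends to one for neighbours in the trace and is suppressed by $1/N$ otherwise. The four vectors $(p,c_2,c_3,c_4)$ are linearly independent.

At two loops, the planar results (2) for $p=2,3$ already give
$$
P_H^{(2)}=p\,\pi_0+(c_2-p)\,\pi_1,\qquad \pi_0=(13)(24)(56),\quad \pi_1=(12)(34)(56),
$$
with the same convention of summing over distinct images.

At three loops, (2) gives $P_H^{(3)}/p=\Pi_0+\Pi_1+\Pi_2$ for $p=2$, $\Pi_0-\Pi_1$ for $p=3$, and $\Pi_0$ for $p\ge4$. This proves (4) with one unknown polynomial $U$. Four conditions determine it.

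**The limit $(12)\to0$.** The leading singularity is twist-two exchange. In the integrand it comes with the tree-level OPE coefficient [5], which is proportional to $p$ for every $H$. So $U$ vanishes at $(12)=0$. Up to the Gram determinant, which is zero in four dimensions, $U$ is then divisible by $(12)$. The polynomials $\Pi_1,\dots,\Pi_7$ exhaust the possibilities, so $U=\sum_{i=1}^7u_i\Pi_i$.

**A ninefold pole.** In the twistor Feynman rules [14], an operator of weight $p_i$ is a vertex with at least $p_i$ propagators. A graph with $E$ propagators has Grassmann degree $4E-2\sum_ip_i$. The three-loop integrand has degree 12, so $E=p+8$. At least $p$ propagators end at $x_2$, which leaves at most eight among the other points.

Now set $(ij)=0$ for $i\in\{1,3,4\}$ and $j\in\{5,6,7\}$. No three points are mutually null. For a generic reference twistor the vertex factors are therefore regular, and poles come only from propagators. No graph contains all nine of these propagators, so $P_H^{(3)}$ must vanish on this locus.

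Only $\Pi_6$ and $\Pi_7$ are non-zero there. They equal $(12)(34)(56)(67)(57)$ times $(12)(34)$ and $(13)(24)+(14)(23)$ respectively. The four external points are arbitrary, so $u_6=u_7=0$.

**A cusp at $\mathcal O_H$.** Let $x_v$ be null separated from $x_a$ and $x_c$, and send $x_7\to x_v$. The two null propagators act as adjoint Wilson lines. Simultaneous poles in $(7a)$ and $(7c)$ arise only when the Lagrangian at $x_7$ couples to both lines. This gives the one-loop cusp integrand times the lower-loop correlator:
$$
P^{(3)}_H\;\to\;\kappa\,(ac)\prod_{j\ne a,c,v,7}(vj)\;P_H^{(2)} .\tag{6}
$$
The colour factor $\kappa$ is $-2T_a\cdot T_c/C_A$ for the two lines leaving the cusp. At a $20'$ operator $\kappa=2$, which is the cusp rule of [13]. At a Pfaffian it is the number $\kappa=\psi$.

Take $H$ to be a Pfaffian and $(v,a,c)=(1,3,4)$. Define
$$
\begin{aligned}
m_1&=(12)^2(15)(16)(34)^2(56),\\
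m_2&=(12)^2(15)(16)(34)\,[(35)(46)+(36)(45)],\\
m_3&=(12)(15)^2(16)(34)\,[(24)(36)+(23)(46)]+(5\leftrightarrow6),\\
m_4&=(12)(15)^2(16)(26)(34)^2+(5\leftrightarrow6).
\end{aligned}
$$
These are independent, since six points obey no Gram relation. In the limit,
$$
\begin{aligned}
\Pi_0&\to m_2+m_3+m_4,&\Pi_1&\to m_2,&\Pi_2&\to2m_1+m_3+m_4,\\
\Pi_3&\to2m_2+m_3,&\Pi_4&\to0,&\Pi_5&\to m_4 .
\end{aligned}
$$
After dividing by $p$, equation (6) becomes
$$
\psi(m_3+m_4)+\psi(\psi-1)m_2+2(\psi-1)m_1+(\psi-1)(\psi-2)U=\psi\,[m_3+m_4+(\psi-1)(m_1+m_2)] .
$$
Thus $U\to m_1$. The dependence on $\psi$ has cancelled, as it must. Comparing coefficients gives $u_2=\frac12$, $u_3=u_5=-\frac12$ and $u_1=1$.

**A cusp at a $20'$ operator.** For $(v,a,c)=(6,1,3)$, the right-hand side of (6) does not involve $c_3$, so $U\to0$. The monomial $(12)(13)(23)(46)^2(56)^2$ has coefficient $u_4+2u_5$, and therefore $u_4=1$. The other monomials have coefficient $u_2+u_3$, which vanishes as required. This establishes (5).

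### 2.3 Four-loop four-point function

Let the group be $SU(N)$. For graphs of degree $\ell\le4$, write $A\simeq B$ if $A-B$ is $N^\ell$ times a number independent of $N$. We prove that every graph of section 2.1 satisfies
$$
\tfrac13[X]_d\simeq\tfrac12[X]_\delta ,\tag{7}
$$
where $[X]_\delta=0$ if $k=3$.

**Lower degree and disconnected graphs.** On both $\delta$ and $d$, the numbers $c_i$ are independent of $N$. By section 2.1, both sides of (7) are $\simeq0$ whenever every component has degree at most three. This covers $\ell\le3$, and also all disconnected graphs with $\ell=4$.

The steps below can produce components with unequal numbers of in-legs and out-legs. Such graphs vanish between two $d$ tensors. Indeed, they have at least two such components, so one of these has at most three legs. That component is zero, or $\delta^{ab}$ on two slots of the same $d$, or $f^{abc}$ with at least two indices on the same $d$.

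It remains to treat connected graphs of degree four.

**The case $k=3$.** By (a), we may take $X$ to be a wheel with six legs and one chord, so its rim has eight vertices. Three in-legs divide the rim into arcs of total length eight, so two of them are at distance one or two. By (c), we may assume that they are neighbours.

The edge between them is then a factor $\psi_{ij}$ acting directly on $d$, where $\psi_{ij}=1$. Removing it leaves $N/2$ times a graph of degree three. Hence $\langle X\rangle_d\simeq0$.

**The case $k=2$.** Choose a path in $X$ from an in-leg to an out-leg. Along it stands a product $T^{e_1}\cdots T^{e_m}$ with $m\ge1$. View $d$ as an isometric intertwiner $D$ from the adjoint to two copies of the adjoint, labelled 2 and 3. Then
$$
T^{e_1}\cdots T^{e_m}=D^\dagger\,(T_2+T_3)^{e_1}\cdots(T_2+T_3)^{e_m}\,D .
$$
The maps $D$ and $D^\dagger$ turn the two tensors $\delta$ into two tensors $d$. Expanding the product writes $\langle X\rangle_\delta$ as a sum of $2^m$ graphs evaluated on $d$.

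The two terms with all generators on one line each equal $\langle X\rangle_d$. Every other term is connected with $k=3$, or has two components of positive degree, and so is $\simeq0$. Therefore
$$
\langle X\rangle_\delta\simeq2\,\langle X\rangle_d .
$$
Since $[X]_d=6\langle X\rangle_d$ and $[X]_\delta=2\langle X\rangle_\delta$, this is (7).

**The case $k=1$.** Here $X$ is proportional to the identity, and the two sides of (7) are equal.

The kinematic factors are the same for $p=2$ and $p=3$, apart from one free propagator $d_{12}$. Summing (7) over diagrams shows that
$$
\tfrac13P_d^{(\ell)}-\tfrac12P_\delta^{(\ell)}\quad\text{is independent of }N\text{ for }\ell\le4 .\tag{8}
$$
This difference therefore equals its planar value, which is given by (2). Adding the result of [2] for $P_\delta^{(4)}$ proves (3).

## 3 OPE analysis

All data in this section are coefficients of $g^8/N^2$, in the convention where the one-loop Konishi anomalous dimension is $12g^2$. The twist-two input consists of the anomalous dimensions $\gamma_j$ and squared structure constants $\alpha_j$ at even spin $j$. From [2], with $\gamma_0=\alpha_0=0$,
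$$
\begin{aligned}
\gamma_2&=-17280\,\zeta_5, &\gamma_4&=2800+\tfrac{28000}{3}\zeta_3-\tfrac{100000}{3}\zeta_5,\\
\gamma_6&=\tfrac{132986}{25}+\tfrac{85064}{5}\zeta_3-\tfrac{230496}{5}\zeta_5,\quad &\gamma_8&=\tfrac{220854227}{29400}+\tfrac{164142}{7}\zeta_3-\tfrac{13898904}{245}\zeta_5,\\
\alpha_2&=5760\,\zeta_5+5040\,\zeta_7, &\alpha_4&=\tfrac{112}{3}+\tfrac{400}{9}\zeta_3+\tfrac{205040}{441}\zeta_5+600\,\zeta_7 .
\end{aligned}
$$
An expression for $\gamma_j$ at general even $j$ was reconstructed in [3]. The relations below hold independently of that reconstruction.

### 3.1 Anomalous dimensions

Consider the twist-three operators $d_{abc}\,D_+^{n_1}Z^a\,D_+^{n_2}Z^b\,D_+^{n_3}Z^c$ of spin $S=n_1+n_2+n_3$. They mix only among themselves, because charge conjugation separates them from the operators built with $f_{abc}$.

In minimal subtraction, each diagram contributes to the dilatation operator its colour factor times a kernel acting on the slots it touches. That kernel does not depend on the untouched slots. The colour factors are those of section 2.3, so there is no non-planar term through three loops.

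At four loops, write the non-planar twist-two operator as $h=h_1+h_2+h_{12}$, the sum of its one-body and two-body diagrams. By section 2.3, on twist three the one-body terms are unchanged, the two-body terms are halved, and the three-body terms are absent. The non-planar operator is therefore
$$
\sum_ih_i+\tfrac12\sum_{i<j}h_{ij}=\tfrac12\sum_{i<j}(h_i+h_j+h_{ij}).
$$

The operator $h$ is diagonal in the tree-level conformal basis. To see this, note that the exact twist-two primaries follow from the tree-level ones by orthogonalising with respect to the two-point function. By section 2.1, that function has no non-planar terms through order $g^6$, so the change of basis has none either. The non-planar term at order $g^8$ can then come only from the eigenvalues.

Let $J_{ik}$ be the conformal spin of the pair $(i,k)$, which is even on symmetric states. The non-planar twist-three dilatation operator is
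$$
\boxed{\;\mathcal H^{\rm np}=\tfrac12\left(\gamma_{J_{12}}+\gamma_{J_{23}}+\gamma_{J_{13}}\right).\;}\tag{9}
$$
For a non-degenerate one-loop level, first-order perturbation theory gives the correction $\Gamma=\frac32\sum_jw_j\gamma_j$, where $w_j$ is the probability that $J_{12}=j$. Appendix A expresses $w_j$ through the one-loop wave function.

For the ground state at even spin $S=2n$, the probabilities are fourth powers of Wigner $3j$ symbols, and
$$
\Gamma_{2n}=\frac32\,\frac{\sum_j(2j+1)\begin{pmatrix}n&n&j\\0&0&0\end{pmatrix}^{4}\gamma_j}{\sum_j(2j+1)\begin{pmatrix}n&n&j\\0&0&0\end{pmatrix}^{4}},\qquad j=0,2,\dots,2n .\tag{10}
$$
The first values are
$$
\begin{aligned}
\Gamma_2&=-11520\,\zeta_5,\\
\Gamma_4&=1440+4800\,\zeta_3-22080\,\zeta_5,\\
\Gamma_6&=\tfrac{2110000}{723}+\tfrac{6800000}{723}\zeta_3-\tfrac{7449920}{241}\zeta_5,\\
\Gamma_8&=\tfrac{735243451}{171396}+\tfrac{193327940}{14283}\zeta_3-\tfrac{61063600}{1587}\zeta_5 .
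\end{aligned}
$$

The one-loop dilatation operator has the form (9) with $\gamma_j$ replaced by $8S_1(j)$, where $S_1$ is the harmonic sum. Its ground-state eigenvalue is $8S_1(n)$ [16], so $\frac32\sum_jw_jS_1(j)=S_1(n)$. Consequently, if $\gamma_j=A\log j+O(1)$ at large spin, then $\Gamma_S=A\log S+O(1)$. The same non-planar cusp anomalous dimension governs twists two and three.

### 3.2 Structure constants

We now expand the correlator in the channel $\mathcal O_H(1)\times\mathcal O(3)$, with cross-ratios
$$
u=z\bar z=\frac{(13)(24)}{(14)(23)},\qquad (1-z)(1-\bar z)=\frac{(12)(34)}{(14)(23)} .
$$
Project onto the representation $[0,p,0]$ and take $\bar z\to0$. After removing an overall factor, the correlator for $p=2,3$ is
$$
p-1+\frac1{1-z}+W_p=\sum\beta\,u^{\gamma/2}\,k_S^{(p)},\qquad k^{(p)}_S=z^S\,{}_2F_1\!\left(S+1+\tfrac\gamma2,\,S+1+\tfrac\gamma2;\,2S+p+\gamma;\,z\right).
$$
The sum runs over primaries of twist $p$, with spin $S$ and full anomalous dimension $\gamma$. The coefficient $\beta$ is the squared structure constant, normalised to equal $p$ for the protected operator at $S=0$. For $p=2$ this is the normalisation of [2].

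The loop correction $W_p$ is the same linear functional of $P_H/p$ for both values of $p$. By (8), $W_3$ and $W_2$ have the same non-planar part.

A contiguous relation of the hypergeometric function gives
$$
k_j^{(2)}=k_j^{(3)}+\frac{j+1+\gamma/2}{2(2j+3+\gamma)}\,k^{(2)}_{j+1}.
$$
Iterating it,
$$
k_j^{(2)}=\sum_{S\ge j}\frac{r_S(\gamma)}{r_j(\gamma)}\,k_S^{(3)},\qquad r_S(\gamma)=\prod_{a=1}^S\frac{a+\gamma/2}{2(2a+1+\gamma)} .
$$
Write $r_S=r_S(0)=S!^2/(2S+1)!$. The tree-level twist-two coefficients are $2(2j+1)r_j$ for even $j$. At twist three they sum to $r_S(S+1)(S+1+2(-1)^S)$.

Expanding to first order in $\gamma_j$ and $\alpha_j$ gives two sum rules over the twist-three operators of spin $S$:
$$
\Big(\sum\beta\gamma\Big)^{\rm np}=2r_S\sum_{j\le S}(2j+1)\,\gamma_j,\tag{11}
$$
$$
\Big(\sum\beta\Big)^{\rm np}=r_S\sum_{j\le S}\left[\frac{\alpha_j}{r_j}+(2j+1)\,\gamma_j\sum_{a=j+1}^S\frac1{a(2a+1)}\right],\tag{12}
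$$
where $j$ is even.

The symmetric primaries are counted by $1/[(1-q^2)(1-q^3)]$, so there is exactly one for each of $S=2,3,4,5,7$. For these spins the sum rules give the data of individual operators. Equation (11) yields $\Gamma_2=\frac23\gamma_2$ and $\Gamma_4=\frac27\gamma_2+\frac{18}{35}\gamma_4$, in agreement with (10). At odd spin it gives
$$
\begin{aligned}
\Gamma_3&=-21600\,\zeta_5,\\
\Gamma_5&=2100+7000\,\zeta_3-32200\,\zeta_5,\\
\Gamma_7&=\tfrac{1179409}{300}+\tfrac{190729}{15}\zeta_3-\tfrac{205352}{5}\zeta_5 .
\end{aligned}
$$
Equation (12) gives the non-planar structure constants
$$
\begin{aligned}
\beta_2&=5760\,\zeta_5+5040\,\zeta_7,\\
\beta_3&=\tfrac{59040}{49}\zeta_5+1080\,\zeta_7,\\
\beta_4&=\tfrac{112}{3}+\tfrac{400}{9}\zeta_3+\tfrac{6560}{9}\zeta_5+840\,\zeta_7,\\
\beta_5&=\tfrac{3140}{363}+\tfrac{11600}{1089}\zeta_3+\tfrac{177640}{1089}\zeta_5+\tfrac{2100}{11}\zeta_7 .
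\end{aligned}
$$

In the channel $\mathcal O_H(1)\times\mathcal O_H(2)$, the twist-two operators appear with coefficients $C_{33j}C_{22j}$. The difference in (8) vanishes at tree level in this channel and is independent of $N$ through four loops. The ratio $C_{33j}/C_{22j}$ therefore has no non-planar correction through four loops, at any spin.

## 4 Conclusion

We have determined the four-loop correlator $\langle3322\rangle$ at finite $N$, together with the non-planar dilatation operator of the colour-symmetric twist-three operators and their lowest structure constants. At three loops we have found the correlator of two $20'$ operators with any pair of half-BPS operators of equal weight, for any simple gauge group. Unlike the cases $p=2,3$, it generically has non-planar corrections at two and three loops.

Several questions remain open. For $p\ge4$, further colour structures appear at four loops, and we have not fixed their coefficients. Our argument uses the symmetry of $d_{abc}$, so it does not cover twist-three operators built with $f_{abc}$. Finally, appendix B shows that (8) fails at five loops. The five-loop integrand of [4] therefore does not carry over to $\langle3322\rangle$ in the same way.

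## A Twist-three wave functions

We use the polynomial representation of three-particle operators, as in [15]. An operator of spin $S$ is a homogeneous polynomial $F(\omega_1,\omega_2,\omega_3)$ of degree $S$, where $\omega_i$ is the derivative acting on the $i$-th field. With $\partial_i=\partial/\partial\omega_i$, primaries obey
$$
\sum_i(\omega_i\partial_i^2+\partial_i)F=0 .
$$
This condition determines $F$ from its restriction
$$
f(\xi)=F\!\left(\tfrac{1+\xi}2,\tfrac{1-\xi}2,0\right),
$$
which is an arbitrary polynomial of degree at most $S$.

The two-particle Casimirs are $L_{ik}=J_{ik}(J_{ik}+1)=-(\partial_i-\partial_k)\,\omega_i\omega_k\,(\partial_i-\partial_k)$. On $f$, the operator $L_{12}$ is the Legendre operator. The state with $J_{12}=j$ is thus the Legendre polynomial $P_j(\xi)$.

At $\omega_3=0$ we have $L_{23}=\omega_2(\partial_2-\partial_3)$. Eliminating $\partial_3$ with the primary condition gives
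$$
L_{23}P_j=\tfrac12(1-\xi)\,[S+(S-j)(S+j+1)]\,P_j-\tfrac12(1-\xi^2)P_j' .
$$
By the Legendre recurrences, the off-diagonal part of this expression is
$$
-\frac{b_{j+1}P_{j+1}+b_jP_{j-1}}{2(2j+1)},\qquad b_j=j\,[(S+1)^2-j^2] .
$$
Self-adjointness of $L_{23}$ forces the squared norm of $P_j$ to be proportional to $1/(2j+1)$. For $f=\sum_jf_jP_j$ we therefore have
$$
w_j\propto \frac{f_j^2}{2j+1} .
$$

The one-loop ground state at $S=2n$ is the state annihilated by the conserved charge $Q=[L_{12},L_{23}]$ [15,16]. From the formula above,
$$
QP_j=\frac{j\,b_jP_{j-1}-(j+1)\,b_{j+1}P_{j+1}}{2j+1} .
$$
The kernel of $Q$ is one-dimensional. The same action on the $P_j$ is produced by
$$
Qf=\partial_\xi\big[(1-\xi^2)\partial_\xi\big]^2f+4n(n+1)\,\big[(1-\xi^2)f'-\xi f\big] .
$$
This is the third-order operator that annihilates products of two solutions of Legendre's equation of degree $n$. Hence $f=P_n(\xi)^2$. Its Legendre coefficients are
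$$
f_j=(2j+1)\begin{pmatrix}n&n&j\\0&0&0\end{pmatrix}^2,
$$
which gives (10). For example, $(w_0,w_2,w_4)=(49,20,36)/105$ at $S=4$.

## B Examples and checks

Localisation computes the correlator integrated with a supersymmetric measure [17]. Up to a factor independent of $H$, its $\ell$-loop term is
$$
E_\ell=\langle{\rm Tr}_{\rm adj}\,a^{2\ell}\rangle_H-\langle{\rm Tr}_{\rm adj}\,a^{2\ell}\rangle_{\rm vac},
$$
evaluated in the Gaussian matrix model with normal-ordered insertions of $H$. The same quantity is the sum of the periods of the integrand [18]. Neither fact was used above.

**Three loops.** The polynomials $\Pi_0,\dots,\Pi_5$ contain $180,12,60,120,15,15$ monomials. The period per monomial is $70\zeta_7$ for the first three, and $\frac{441}8\zeta_7$, $36\zeta_3^2$ and $72\zeta_3^2-21\zeta_7$ for the last three [10]. The $\zeta_3^2$ terms cancel in (4), which has total period
$$
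210\,\zeta_7\,(34p+27c_2-c_3-12c_4).\tag{13}
$$

For $SU(2)$ and $H=({\rm Tr}Z^2)^{p/2}$, one has $c_2=p^2$, $c_3=p^2+2p$ and $c_4=-p^2(p-2)/3$. The bracket in (13) equals $4p^3+18p^2+32p$. The matrix model is a three-dimensional oscillator, and its radial moments give $E_3=10\,(4p^3+18p^2+32p)$. The two agree for all even $p$.

**Giant gravitons.** Take the one-column Schur operator of $U(N)$ with $p=\alpha N$. The $U(1)$ factor decouples. In double-line notation,
$$
N\psi_{ij}=K_{ij}+K_{ji}-\sigma_{ij}-\bar\sigma_{ij},
$$
where $K_{ij}$ contracts a fundamental with an antifundamental index, and $\sigma_{ij},\bar\sigma_{ij}$ swap like indices. Both swaps act as $-1$ on $H$, and $K_{ij}^2=NK_{ij}$. Each remaining contraction has expectation value $(1-\alpha)/\alpha$ at large $N$.

Keeping the terms with the most index loops gives $c_2=c_3=p(1-\alpha)$ and $c_4=p\,\alpha(1-\alpha)/3$. Equation (4) becomes
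$$
P_H^{(3)}/p=\Pi_0+\alpha^2\,\Pi_1+\alpha\,(2\Pi_4-\Pi_3-\Pi_5).\tag{14}
$$
Its period is proportional to $2\alpha^2-15\alpha+30$, as required by the localisation result quoted in [10].

For the determinant, $\alpha=1$, equation (14) coincides with equation (21) of [10]. For $\alpha\ne1$ the two differ. The expression in [10] contains $\Pi_6-\Pi_7$, which the ninefold pole of section 2.2 excludes. Unlike (14), it also does not tend to the planar single-trace answer $\Pi_0$ as $\alpha\to0$. Its derivation assumes that a single operator dominates the OPE of a giant with a $20'$ operator, which we do not assume. We have not made a comparison with [11].

**Four and five loops.** For $SU(3)$, use polar coordinates on the Cartan plane, with weight $e^{-r^2/2}$. Including the Vandermonde factor, the vacuum and the operators $\delta$ and $d$ have wave functions
$$
r^3\sin3\theta,\qquad (8-r^2)\,r^3\sin3\theta,\qquad r^6\sin6\theta ,
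$$
and
$$
{\rm Tr}_{\rm adj}\,a^{2\ell}=2\sum_{k=0}^2\big[\sqrt2\,r\sin(\theta+k\pi/3)\big]^{2\ell}.
$$
The planar limit of $E_\ell/(pN^\ell)$ is $2\binom{2\ell}{\ell}\big[\binom{2\ell}{\ell-1}+(-1)^p\binom{2\ell}{\ell-p}\big]$ [17]. Elementary integrals give the following values at $N=3$.

| $\ell$ | $p$ | $E_\ell$ | planar value of $E_\ell/(pN^\ell)$ | non-planar remainder |
|---|---|---|---|---|
| 4 | 2 | 1965600 | 11760 | 1120/3 |
| 4 | 3 | 1723680 | 6720 | 1120/3 |
| 5 | 2 | 89812800 | 166320 | 18480 |
| 5 | 3 | 71850240 | 83160 | 15400 |

The four-loop remainders are equal, as (3) predicts. The five-loop remainders differ, so (8) does not extend beyond four loops.
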